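\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}

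\title{A Spin-Statistics Theorem for Extended Invertible Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a spin-statistics theorem for invertible defects of any dimension with finite fusion group, and locate where it stops being true. Statistics is the anomaly of the symmetry that the defects generate, and spin is the anomaly on the worldvolume of a single defect. In large codimension, spin determines statistics in bosonic and fermionic unitary theories. In bosonic theories with time reversal, it does so in every codimension at least two once crossings of defects are included. For defects of order two in bosonic theories, we find in every codimension the first dimension in which a spinless defect can have nontrivial statistics. Without time reversal, this first happens in ten spacetime dimensions.
\end{abstract}

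\section{Introduction}

One can measure two phases on an abelian anyon. Rotating it through a full turn gives its spin, and exchanging it with an identical anyon gives its statistics. The two phases agree. Moreover, the spins of all the anyons form a quadratic function on the fusion group $A$, from which every braiding phase can be recovered.

Both notions make sense for strings, membranes and other extended objects. Consider invertible topological defects of codimension $k$ in $D$-dimensional spacetime, with fusion group $A$. They generate a higher-form symmetry \cite{GKSW}, and their \emph{statistics} is its anomaly. On a lattice, this can be measured by sequences of hopping operators, and the possible outcomes are classified by $H^{D+1}(K(A,k);U(1))$ \cite{KLXHC,Xue,YC}. The fermionic loop of \cite{FHH} is an example. The \emph{spin} of a defect is its response to changes in the tangent and normal frames along its worldvolume; see \cite{Thorngren} for the case of strings.

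Statistics involves arbitrary networks of defects, with junctions and singular points, while spin involves a single smooth defect. It is therefore unclear whether spin still determines statistics. The question of a spin-statistics theorem for extended objects is raised in \cite{Defects}, where it is suggested that the two might only constrain each other. A different connection, between statistics and the structure required on spacetime, is studied in \cite{XW}.

We answer the question for invertible defects with finite fusion group, using the definitions of Section~\ref{sec:setup}. The answer, Theorem~\ref{thm:main}, has three parts. First, spin determines statistics whenever $D\le 2k-2$, for every $A$ and for all the usual bosonic and fermionic spacetime structures. We characterize the tangential structures for which this holds. Second, in bosonic theories with time reversal the restriction on $D$ can be dropped, provided one also records the spins of the loci where defects cross.

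The third part concerns $A=\Z_2$. Here the spin of a single defect suffices for several dimensions beyond the general range, and then fails. We find the first spacetime dimension $D$ in which it fails, for every $k\ge2$. The first values are as follows.
\[
\begin{array}{l|cccccccc}
\text{codimension }k&2&3&4&5&6&7&8&9\\ \hline
\text{oriented or lattice}&10&11&14&15&20&19&25&23\\
\text{unoriented}&8&11&14&17&20&23&26&28
\end{array}
\]

The underlying mathematics goes back to Thom \cite{Thom}, who showed that
\[
H^*(K(\Z_2,k);\Z_2)\longrightarrow H^*(M\Or(k);\Z_2)
\]
is injective through degree $2k$. We prove that the first element of its kernel has degree exactly $\min(3k+3,\,2k+11)$, and we find the corresponding bound for integral homology. Geometrically, these results say when every cohomology class is \emph{bordant} to one dual to a submanifold. Realizing a class on a fixed manifold is harder: Grant and Sz\H{u}cs \cite{GS} showed that even immersions do not suffice for that. Our second part shows that their obstructions disappear after an unoriented bordism.

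\section{Setup}\label{sec:setup}

Throughout, $A$ is a finite abelian group, $k\ge2$, and we put $n=D+1$ and $m=n-k$. We fix a stable tangential structure $BH\to B\Or$ with $BH$ of finite type. Its Thom spectrum is $MTH$, and the associated bordism theory is $\Omega^H_*$. Bosonic theories have $H=\SO$, or $H=\Or$ in the presence of time reversal.

\subsection{Statistics}
A network of defects on $M$ is Poincar\'e dual to a class $B\in H^k(M;A)$. Its anomaly is an $n$-dimensional invertible field theory depending on $B$, which we normalize to be trivial at $B=0$. Unitary invertible theories are classified by bordism \cite{FH}, and the reduced bordism groups of $K(A,k)$ are finite. We therefore define a \emph{statistics} to be a character
\[
\omega\colon\widetilde\Omega^H_n(K(A,k))\longrightarrow U(1).
\]
A \emph{lattice statistics} is a character of $\widetilde H_n(K(A,k);\Z)$. It gives a statistics for $H=\SO$ by evaluation on fundamental classes.

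\subsection{Spin}
Reversing the normal orientation of a defect labelled $g\in A$ changes the label to $-g$. The normal bundle of a smooth defect must therefore be oriented unless $2g=0$. Put
\[
T_g=\begin{cases}M\Or(k)&\text{if }2g=0,\\ M\SO(k)&\text{otherwise,}\end{cases}
\]
and let $u_g\colon T_g\to K(A,k)$ represent $g$ times the Thom class.

\begin{definition}
The \emph{spin} of the defect $g$ is the character $s_g=\omega\circ(u_g)_*$ of $\widetilde\Omega_n^H(T_g)$. For a lattice statistics, it is the corresponding character of $\widetilde H_n(T_g;\Z)$.
\end{definition}

To interpret this, consider manifolds $W$ with a rank $k$ bundle $\nu$, oriented if $2g\neq0$, and an $H$-structure on $TW\oplus\nu$. Shifting a stable tangential structure by a vector space acts on its Thom spectrum through the $J$-homomorphism \cite[Section~3]{KMS}. Taking the colimit over all choices of $\nu$ identifies the bordism spectrum of such pairs with $MTH\wedge\Sigma^{-k}T_g$. Thus $s_g$ is an $m$-dimensional invertible theory, the anomaly on the $(m-1)$-dimensional worldvolume. Its value on $(W,\nu)$ is the value of $\omega$ on the sphere bundle $S(\nu\oplus\R)$, with the defect placed along the section $W$.

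For example, particles have $m=2$. Take $H=\SO$, $W=S^2$, and let $\nu$ be clutched by a full rotation. Then $s_g(W,\nu)$ is the usual topological spin.

\subsection{Crossings}
Smooth defects that are allowed to cross are immersions with labelled components. Let $T=\bigvee_{g\neq0}T_g$. Such immersions are classified up to bordism by $QT=\Omega^\infty\Sigma^\infty T$, and the dual cohomology class is given by the infinite loop map
\[
\widehat u\colon QT\longrightarrow K(A,k)
\]
extending the $u_g$; see \cite{Wells,KS,GS}. Stably, $QT$ is the wedge of the extended powers $(T^{\wedge r})_{h\Sigma_r}$ for $r\ge1$. The $r$th summand records the $r$-fold intersection locus with its normal bundle \cite{KS}. So the character $\omega\circ\widehat u_*$ consists of the spins $s_g$ together with a spin for the $r$-fold crossings, for each $r\ge2$.

\subsection{Mod 2 cohomology}\label{sec:facts}
We collect the classical results used in the proofs. Cohomology has coefficients in $\F$ unless stated otherwise, and $K_k=K(\Z_2,k)$.

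The spectrum $M\Or$ is a wedge of suspensions of $H\F$, and $\pi_jM\Or\ne0$ for all $j\ge0$ other than $1$ and $3$. The $2$-localization of $M\SO$ is a wedge of one $H\Z_{(2)}$, positive suspensions of $H\Z_{(2)}$, and suspensions $\Sigma^jH\F$ with $j\ge5$. The groups $\pi_*M\SO[\tfrac12]$ are torsion-free. See \cite{Thom,Stong}.

\begin{theorem}[Serre \cite{Serre}]\label{thm:serre}
The ring $H^*(K(\Z_{2^j},k))$ is polynomial on the primitive classes $\Sq^I\iota$ with $I$ admissible of excess less than $k$. Here a final $\Sq^1$ is to be read as the $j$th Bockstein $\beta_j$. The classes with $I$ of excess $k$ are the iterated squares of these generators, so those of excess at most $k$ form a basis of the primitives.

In $H^*((\R P^\infty)^h)=\F[x_1,\dots,x_h]$, the classes $\Sq^I(x_1\cdots x_h)$ with $I$ admissible of excess at most $h$ are linearly independent.
\end{theorem}

We also use the Milnor basis $\Sq(R)$, where $R=(r_1,r_2,\dots)$ \cite{Milnor}. The operation $z\mapsto\sum_R\Sq(R)z\cdot\xi_1^{r_1}\xi_2^{r_2}\cdots$ is multiplicative, and sends a class $x$ of degree one to $x+\xi_1x^2+\xi_2x^4+\cdots$. The classes $\Sq(R)\iota$ with $\sum r_l<k$ are another set of polynomial generators of $H^*(K_k)$ \cite{Kraines}. We have $\Sq(j)=\Sq^j$. The operations $Q_0=\Sq(1)$, $Q_1=\Sq(0,1)$ and $Q_2=\Sq(0,0,1)$ are commuting derivations, and $Q_0^{a}Q_1^{b}Q_2^{c}=\Sq(a,b,c)$ for $a,b,c\in\{0,1\}$.

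Write $E_2(X)$ for the cohomology of $H^*(X)$ with respect to $\Sq^1$. This is the second page of the Bockstein spectral sequence.

\begin{theorem}[{Browder \cite[Section 5]{Browder}; see also \cite[Section 10]{May}}]\label{thm:browder}
Let $x$ range over the generators $\Sq^I\iota\in H^*(K_k)$ of even degree for which $I$ is empty or has even first entry. Put $x'=x\,\Sq^1x+\Sq^{|x|}\Sq^1x$. Then
\[
E_2(K_k)=\bigotimes_x\F[x^2]\otimes\Lambda[x'],
\]
and the second Bockstein sends $x^2$ to $x'$.
\end{theorem}

Finally, $E_2(B\Or(k))$ is polynomial on the classes $w_{2i}^2$ with $2\le2i\le k$, which are the reductions of the Pontryagin classes \cite{Brown}.

\subsection{Definition of the spin-statistics property}
Spin is obtained from statistics by restriction. The issue is whether anything is lost.

\begin{definition}
For given $H$, $A$, $k$ and $n$, we say that \emph{spin determines statistics} if the map $\omega\mapsto(s_g)_{g\in A}$ is injective. We use the same terminology for lattice statistics. We say that \emph{spin and crossings determine statistics} if $\omega\mapsto\omega\circ\widehat u_*$ is injective.
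\end{definition}

\begin{remark}\label{rem:dual}
Characters separate the elements of an abelian group. The three properties are therefore equivalent to the surjectivity of
\[
\widetilde\Omega^H_n(T)\to\widetilde\Omega^H_n(K(A,k)),\qquad
\widetilde H_n(T;\Z)\to\widetilde H_n(K(A,k);\Z),\qquad
\widetilde\Omega^H_n(QT)\to\widetilde\Omega^H_n(K(A,k)),
\]
respectively.
\end{remark}

\section{Proof of the spin-statistics theorem}

Define
\[
N_{\Or}(k)=\min(3k+3,\,2k+11),\qquad
N_{\SO}(k)=\begin{cases}11&k=2,\\ 2k+6&k\text{ odd},\\ \min(3k+3,\,2k+10)&k\ge4\text{ even}.\end{cases}
\]

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For a given $H$, spin determines statistics for all $A$, $k$ and $n<2k$ if and only if the torsion in $H_*(MTH;\Z)$ is annihilated by $2$. This condition holds for $H=\Or$, $\SO$, $\Spin$, $\Spin^c$ and $\Pin^\pm$.
\item For $H=\Or$, spin and crossings determine statistics for all $A$, $k$ and $n$.
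\item Let $A=\Z_2$ and $H\in\{\Or,\SO\}$. Then spin determines statistics for $n<N_H(k)$, and does not for $n=N_H(k)$. The statement for $\SO$ also holds for lattice statistics.
\end{enumerate}
\end{theorem}

We prove the parts in order, using Remark~\ref{rem:dual} throughout. Most of the work is in the third.

\subsection{Large codimension}
The stabilization maps
\[
\Sigma^\infty K(A,k)\to\Sigma^kHA,\qquad \Sigma^\infty M\SO(k)\to\Sigma^kM\SO,\qquad \Sigma^\infty M\Or(k)\to\Sigma^kM\Or
\]
are $2k$-connected. Put $X=MTH$. For $n<2k$, spin therefore determines statistics if and only if $H_m(X;A)$ is generated by the images of
\begin{align}
M\SO_m(X)&\longrightarrow H_m(X;\Z)\xrightarrow{\ g\ }H_m(X;A)&&(g\in A),\label{eq:or}\\
M\Or_m(X)&\longrightarrow H_m(X;\Z_2)\xrightarrow{\ g\ }H_m(X;A)&&(2g=0).\label{eq:unor}
\end{align}
We may allow all $g$ in \eqref{eq:or} because this map factors through \eqref{eq:unor} when $2g=0$. We compare the images with the natural exact sequence
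\[
0\longrightarrow H_m(X;\Z)\otimes A\longrightarrow H_m(X;A)\longrightarrow\Tor(H_{m-1}(X;\Z),A)\longrightarrow0.
\]

Suppose that $2$ annihilates the torsion of $H_*(X;\Z)$. The first arrow of \eqref{eq:unor} is onto because $M\Or$ splits. The first arrow of \eqref{eq:or} is onto at the prime $2$ because $M\SO_{(2)}$ splits. It is also onto after inverting $2$: the Atiyah--Hirzebruch spectral sequence then has a torsion-free $E^2$-page and collapses rationally, so it collapses.

The maps \eqref{eq:or} thus generate $H_m(X;\Z)\otimes A$. The torsion of $H_{m-1}(X;\Z)$ is a sum of copies of $\Z_2$, and $\Tor(\Z_2,A)$ is naturally the group of $g\in A$ with $2g=0$. Hence the maps \eqref{eq:unor} generate the $\Tor$ term.

Conversely, suppose that $H_{m-1}(X;\Z)$ contains an element of order $\ell$, where $\ell$ is $4$ or an odd prime. Take $A=\Z_\ell$ and $k>m$. The $\Tor$ term contains an element of order $\ell$. The image of \eqref{eq:or} in this term is zero, and the image of \eqref{eq:unor} is annihilated by $2$. So the images do not generate.

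The torsion condition is classical for $\SO$ and $\Spin$ \cite{Brown,Thomas}. It holds for $\Or$ because $MT\Or\simeq M\Or$. The spectra for $\Spin^c$ and $\Pin^\pm$ are smash products of $M\Spin$ with a spectrum whose integral homology is free or annihilated by $2$, respectively \cite{Stong,FH}. The K\"unneth theorem gives the condition in these cases. This proves part (1).

\subsection{Defects with crossings}
Since $M\Or$ splits, it suffices to show that $\widehat u^*\colon H^*(K(A,k))\to H^*(QT)$ is injective. This is a map of connected Hopf algebras, so a nonzero element of least degree in its kernel would be primitive. We show that the primitives already inject into $H^*(T)$.

Decompose $A$ into cyclic groups of prime power order. The primitives decompose accordingly, and a label in one summand annihilates the primitives of the others. Summands of odd order contribute nothing. We may therefore assume $A=\Z_{2^j}$. We will detect classes on Thom spaces by pulling back along zero sections of vector bundles, which sends the Thom class $U$ to $w_k$.

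For $j=1$, use the sum of the $k$ tautological line bundles over $(\R P^\infty)^k$. It has $w_k=x_1\cdots x_k$, and Theorem~\ref{thm:serre} gives the claim.

For $j\ge2$, divide the basis of primitives into the classes that end in $\beta_j$ and those that do not. The label $g=2^{j-1}$ sends the mod $2$ class $\iota$ to zero and $\beta_j\iota$ to $\Sq^1U$. By the case $j=1$, it is injective on the span of the first set, and it annihilates the second.

It remains to see that the label $g=1$ is injective on the span of the second set. Consider the oriented bundle
\[
L_1\oplus\dots\oplus L_{k-1}\oplus(L_1\otimes\dots\otimes L_{k-1})\longrightarrow(\R P^\infty)^{k-1}.
\]
Its top Stiefel--Whitney class is $\Sq^1(x_1\cdots x_{k-1})$. If $I$ is admissible, has excess at most $k$ and does not end in $1$, then $(I,1)$ is admissible of excess at most $k-1$. The classes $\Sq^I\Sq^1(x_1\cdots x_{k-1})$ are therefore independent, again by Theorem~\ref{thm:serre}. This proves part (2).

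\subsection{Relations satisfied by the Thom class}
From now on $A=\Z_2$, and $u\colon M\Or(k)\to K_k$ is the Thom class. We identify $\widetilde H^*(M\Or(k))$ with the symmetric polynomials in $\F[x_1,\dots,x_k]$ that are divisible by $U=w_k=x_1\cdots x_k$. The two classes
\[
C=\iota^2\,\Sq^2\Sq^1\iota+\iota\,\Sq^1\iota\,\Sq^2\iota+(\Sq^1\iota)^3,\qquad
P=\iota\,Q_1Q_2\iota+Q_1\iota\,Q_2\iota
\]
have degrees $3k+3$ and $2k+10$.

\begin{proposition}\label{prop:kernel}\leavevmode
\begin{enumerate}
\item[(a)] We have $u^*C=0$ and $u^*P\in\im\Sq^1$. Moreover $C\neq0$; if $k\ge3$ then $\Sq^1C\ne0$; and if $k\ge4$ then $\Sq^1P\ne0$.
\item[(b)] In degrees at most $\min(3k+3,\,2k+10)$, the kernel of $u^*$ has no nonzero element other than $C$.
\item[(c)] If $k=2$, the kernel of $u^*$ in degrees at most $11$ is spanned by $C$ and $\iota C$. In this case $C\notin\im\Sq^1$ and $\Sq^1(\iota C)\neq0$.
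\end{enumerate}
\end{proposition}

For the proof we filter by powers of $U$. Put $h=k-1$, and let $V$ be the span of the generators $y_R=\Sq(R)\iota$ with $\sum r_l\le h$. Then $H^*(K_k)=\bigoplus_r\Sym^rV$. The \emph{weight} of a homogeneous element of $\Sym^rV$ is its degree minus $rk$. Define
\[
\varphi_r\colon\Sym^rV\longrightarrow\F[x_1,\dots,x_h],\qquad \varphi_r(f)=\bigl(u^*f/U^r\bigr)\big|_{x_k=0}.
\]
Let $f=f_r+f_{r+1}+\cdots$ with $f_i\in\Sym^iV$. Since $U^i$ divides $u^*f_i$, we have
\begin{equation}\label{eq:lowest}
u^*f=0\quad\Longrightarrow\quad\varphi_r(f_r)=0.
\end{equation}

Write $q_R=\varphi_1(y_R)$, so that $\varphi_r(y_{R_1}\cdots y_{R_r})=q_{R_1}\cdots q_{R_r}$. Introduce variables $\xi_0,\xi_1,\dots$, with $\xi_l$ of weight $2^l-1$, and set
\[
\eta(x)=\sum_{l\ge0}\xi_lx^{2^l-1},\qquad \xi^R=\xi_0^{\,h-\sum r_l}\prod_{l\ge1}\xi_l^{r_l}.
\]
Applying Milnor's formula to $x_1\cdots x_k$, dividing by $U$ and setting $x_k=0$ gives
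\begin{equation}\label{eq:gen}
\sum_Rq_R\,\xi^R=\prod_{i=1}^h\eta(x_i).
\end{equation}

\begin{lemma}\label{lem:phi}
The map $\varphi_1$ is injective, and $\varphi_2$ is injective in weights at most $10$. For $r\ge3$, the map $\varphi_r$ is injective in weights at most $2$, and its kernel in weight $3$ has dimension at most one.
\end{lemma}

\begin{proof}
By \eqref{eq:gen}, the $q_R$ are distinct monomial symmetric functions, so $\varphi_1$ is injective. For $j\le h$, the polynomial $q_{(j)}$ is the $j$th elementary symmetric function. Monomials of length $r$ in $\iota,y_{(1)},\dots,y_{(h)}$ therefore have independent images. The only other monomial of weight at most $3$ is $\iota^{r-1}Q_1\iota$, which has weight $3$. This proves the last assertion.

For $r=2$, take a second set of variables $\xi_l'$, and write $\eta(x)\eta'(x)=\sum_jc_jx^j$. The integer $2^i+2^j$ determines the unordered pair $\{i,j\}$. So the nonzero coefficients are exactly
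\[
a_i=\xi_i\xi_i'\qquad\text{and}\qquad b_{ij}=\xi_i\xi_j'+\xi_j\xi_i'\quad(i\ne j).
\]
Let $O_{R,S}$ be the orbit sum of $\xi^R\xi'^S$ under the involution exchanging $\xi$ and $\xi'$. From \eqref{eq:gen} we obtain
\[
\sum_{\{R,S\}}q_Rq_S\,O_{R,S}=\sum_{j_1,\dots,j_h}c_{j_1}\cdots c_{j_h}\,x_1^{j_1}\cdots x_h^{j_h}.
\]
Thus the matrix of $\varphi_2$ is the transpose of the matrix expressing the products $c_{j_1}\cdots c_{j_h}$ in terms of the $O_{R,S}$. It suffices to show that every $O_{R,S}$ of weight at most $10$ lies in the algebra $\mathcal B$ generated by the $a_i$ and $b_{ij}$. By homogeneity it is then a sum of products of exactly $h$ generators.

Since $0+1+3+7=11$, a monomial of weight at most $10$ involves at most three distinct indices. Divide it by the invariants $a_i$ as often as possible. If nothing is left, we are done. Otherwise we are left with a monomial of the same degree in $\xi$ as in $\xi'$, in which no index occurs both primed and unprimed. One of the two index sets is then a single index $i$. After applying the involution if necessary, the monomial is $X^sY^t$, where $X=\xi_j\xi_i'$ and $Y=\xi_l\xi_i'$ with $i,j,l$ distinct.

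Its orbit sum is $p_{s,t}=X^sY^t+X'^sY'^t$. These polynomials satisfy
\begin{gather*}
p_{s+2,t}=b_{ij}\,p_{s+1,t}+a_ia_j\,p_{s,t},\qquad p_{s,t+2}=b_{il}\,p_{s,t+1}+a_ia_l\,p_{s,t},\\
p_{0,0}=0,\qquad p_{1,0}=b_{ij},\qquad p_{0,1}=b_{il},\qquad p_{1,1}=b_{ij}b_{il}+a_ib_{jl}.
\end{gather*}
By induction they all lie in $\mathcal B$.
\end{proof}

The $a_i$ and $b_{ij}$ are the quadratic vector invariants of the orthogonal group of a plane in characteristic $2$. It is known that these do not generate all vector invariants \cite{DF}, and the relation $\Sq^1P$ of weight $11$ reflects this.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
(a) We have $\Sq^1U=w_1U$, $\Sq^2U=w_2U$ and $\Sq^2\Sq^1U=(w_1w_2+w_1^3)U$. Hence $u^*C=0$. Put $\sigma_j=\sum_ix_i^j$. Then $Q_1U=\sigma_3U$, $Q_2U=\sigma_7U$ and $Q_1\sigma_7=\sigma_{10}$, so
\[
u^*P=U^2(\sigma_3\sigma_7+\sigma_{10})+U^2\sigma_3\sigma_7=U^2\sigma_{10}=\Sq^1(U^2\sigma_9).
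\]
Modulo $\iota$ we have $C\equiv(\Sq^1\iota)^3$ and $\Sq^1C\equiv(\Sq^1\iota)^2\,\Sq^2\iota$. These are nonzero for $k\ge2$ and $k\ge3$, respectively. Finally,
\[
\Sq^1P=\iota\,Q_0Q_1Q_2\iota+Q_0\iota\,Q_1Q_2\iota+Q_1\iota\,Q_0Q_2\iota+Q_2\iota\,Q_0Q_1\iota,
\]
and for $k\ge4$ the eight factors are distinct polynomial generators.

(b) Let $f\ne0$ be a homogeneous element of the kernel in this range, with lowest component $f_r$. The weight of $f_r$ is at most $10$ if $r=2$, at most $3$ if $r=3$, and at most $1$ if $r\ge4$. By \eqref{eq:lowest} and Lemma~\ref{lem:phi}, we must have $r=3$ and weight $3$. So $f$ has degree $3k+3$, and $f\mapsto f_3$ embeds the kernel in that degree into a space of dimension at most one. By (a), $f=C$.

(c) For $k=2$ the generators have degrees $2,3,5,9,17,\dots$. The first three are $\iota$, $v=\Sq^1\iota$ and $y=Q_1\iota=\Sq^2\Sq^1\iota$. By Lemma~\ref{lem:phi}, an element of the kernel of degree at most $11$ has no linear or quadratic component. It therefore does not involve the generator of degree $9$.

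The image of $\F[\iota,v,y]$ has transcendence degree two, so the kernel on this subring is a prime ideal of height one. It contains $C=\iota^2y+\iota^3v+v^3$, which is irreducible because it is linear in $y$ with coprime coefficients. The kernel on this subring is thus generated by $C$, which gives the first claim.

We have $\Sq^1y=v^2$. The monomials $\iota^4$, $\iota v^2$ and $vy$ of degree $8$ are sent by $\Sq^1$ to $0$, $v^3$ and $v^3$. So $C\notin\im\Sq^1$. Also $\Sq^1C=0$, and hence $\Sq^1(\iota C)=vC\ne0$.
\end{proof}

By (b), $u^*$ is injective in degrees below $N_{\Or}(k)$. By (a), its kernel in degree $N_{\Or}(k)$ contains the nonzero class $C$ if $k\le8$, and the nonzero class $\Sq^1P$ if $k\ge8$. Since $M\Or$ splits, this proves part (3) of Theorem~\ref{thm:main} for $H=\Or$.

\subsection{Oriented and lattice statistics}
We treat integral homology first. For a space $X$ of finite type, let $\mathcal T(X)\subset H^*(X)$ consist of the reductions of integral torsion classes. By the universal coefficient theorem, these are exactly the classes that vanish on integral homology. They are also the classes that are eventually boundaries in the Bockstein spectral sequence. The group $\widetilde H_n(K_k;\Z)$ is a finite $2$-group, so $u_*$ maps onto it if and only if
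\begin{equation}\label{eq:crit}
u^*z\in\mathcal T(M\Or(k))\ \Longrightarrow\ z\in\mathcal T(K_k)\qquad\text{for all }z\in \widetilde H^n(K_k).
\end{equation}

The restriction $H^*(B\Or(k))\to H^*(B\Or(k-1))$ is onto with kernel $\widetilde H^*(M\Or(k))$, and it is also onto on $E_2$. In positive degrees we therefore have
\begin{equation}\label{eq:E2}
E_2(M\Or(k))=\begin{cases}0&k\text{ odd},\\ w_k^2\cdot\F[w_2^2,w_4^2,\dots,w_k^2]&k\text{ even}.\end{cases}
\end{equation}
This lies in even degrees, so there are no higher Bocksteins and $\mathcal T(M\Or(k))=\im\Sq^1$.

Let $z$ have degree $n<N_{\SO}(k)$, and suppose $u^*z\in\im\Sq^1$. Then $\Sq^1z$ lies in the kernel of $u^*$, and we claim that it vanishes. If $k\ge3$, its degree is at most $\min(3k+3,2k+10)$. By Proposition~\ref{prop:kernel}(b) it is $0$ or $C$, and $C$ is excluded because $\Sq^1C\neq0$. If $k=2$, its degree is at most $11$, and Proposition~\ref{prop:kernel}(c) excludes both $C$ and $\iota C$.

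So $z$ defines a class in $E_2(K_k)$ that maps to zero in \eqref{eq:E2}. If $k\ge3$ then $n<4k$, and by Theorem~\ref{thm:browder} this class is a sum of elements $x^2$ or of elements $x'$. If $k=2$, the only $x$ is $\iota$, and there are the two further possibilities $\iota^4$ and $\iota^2\iota'$.

Suppose first that $n$ is odd. Each $x'$ is a second Bockstein, so it lies in $\mathcal T(K_k)$. For $k=2$, the class $\iota^2\iota'$ is a permanent cycle because $E_2(K_2)$ vanishes in degree $10$. It is therefore the reduction of an integral class, and all integral classes of positive degree on $K_k$ are torsion. In both cases $z\in\mathcal T(K_k)$.

Suppose now that $n$ is even. If $k$ is odd, the first $x$ is $\Sq^2\Sq^1\iota$, whose square has degree $2k+6>n$. If $k$ is even, then $n\le2k+8$, and the only $x$ that can occur are the $\Sq^{2i}\iota$ with $i\le2$ and $2i<k$. There is at most one of these in each degree, and its square maps to $w_k^2w_{2i}^2$, which is nonzero in \eqref{eq:E2}. For $k=2$, the class $\iota^4$ maps to $w_2^4\neq0$. In all cases the class of $z$ in $E_2(K_k)$ must vanish, so $z\in\im\Sq^1\subset\mathcal T(K_k)$. This proves \eqref{eq:crit} for $n<N_{\SO}(k)$.

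In degree $N_{\SO}(k)$, take
\begin{equation}\label{eq:examples}
z=\begin{cases}\iota C&k=2,\\ C&k=4,6,\\ P&k\ge8\text{ even},\\ (\Sq^2\Sq^1\iota)^2&k\text{ odd}.\end{cases}
\end{equation}
In the first three cases, Proposition~\ref{prop:kernel} gives $u^*z\in\im\Sq^1$ and $\Sq^1z\ne0$. In the last case $u^*z$ is a $\Sq^1$-cycle, hence a boundary by \eqref{eq:E2}, while $z$ has a nonzero second Bockstein by Theorem~\ref{thm:browder}. So \eqref{eq:crit} fails in every case. This proves part (3) for lattice statistics.

Finally, the groups $\widetilde\Omega^{\SO}_n(K_k)$ are finite $2$-groups, so we may localize at $2$. Then $\widetilde\Omega_n^{\SO}(X)$ is naturally the sum of $\widetilde H_n(X;\Z_{(2)})$, groups $\widetilde H_i(X;\Z_{(2)})$ with $i<n$, and groups $\widetilde H_i(X;\F)$ with $i\le n-5$. We have $N_{\SO}(k)-5\le N_{\Or}(k)$. Hence $u_*$ is onto on every summand when $n<N_{\SO}(k)$. It is not onto on the first summand when $n=N_{\SO}(k)$. This completes the proof of Theorem~\ref{thm:main}.\qed

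\section{Consequences and outlook}

The smallest value of $N_{\SO}(k)$ is $11$, and codimension one causes no difficulty because $M\Or(1)\simeq K(\Z_2,1)$. So in an oriented or lattice system of spacetime dimension at most nine, the statistics of a $\Z_2$ defect of any dimension can be read off from its spin. In ten dimensions, the anomaly
\[
\omega(M,B)=(-1)^{\int_M B^3\,\Sq^2\Sq^1B+B^4\,\Sq^1B+B\,(\Sq^1B)^3},\qquad B\in H^2(M;\Z_2),
\]
describes a codimension two defect with trivial spin and nontrivial statistics. This $\omega$ equals $1$ whenever $B$ is dual to a submanifold, and equals $-1$ on some closed oriented $11$-manifold. The classes \eqref{eq:examples} give the first such example in every codimension.

For general fusion groups, the range $n<2k$ of part (1) cannot be enlarged uniformly. Let $k$ be odd, $A=\Z_3\times\Z_3$, and $H=\SO$ or $\Spin$. The statistics $\exp\bigl(\tfrac{2\pi i}{3}\int B_1B_2\bigr)$ is nontrivial on $S^k\times S^k$. All its spins vanish, because a mod $3$ Thom class of odd degree has square zero.

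Part (1) also fails for lattice statistics. For $k\ge6$ we have $H_{k+5}(K(\Z_3,k);\Z)\cong H_5(H\Z;\Z_3)\cong\Z_3$, whereas $H_{k+5}(M\SO(k);\Z)$ is a $2$-group. There is thus a nontrivial lattice statistics of $3$-branes with trivial spin. By part (1), it gives the trivial anomaly on all oriented manifolds.

Part (2) does not extend to $H=\SO$. Here we use the obstruction of Grant and Sz\H{u}cs \cite{GS}. For odd $k$, the class $z$ of \eqref{eq:examples} is the stable operation $\Sq^{k+3}\Sq^2\Sq^1$ applied to $\iota$. Hence $\widehat u^*z$ is the pullback of $u^*z$ along the counit $\Sigma^\infty QT\to\Sigma^\infty T$, and so lies in the image of $\Sq^1$. This statistics is trivial on every immersed defect in an oriented manifold.

Our results can also be stated without reference to field theory. Let $M$ be a closed $n$-manifold and $B\in H^k(M;\Z_2)$. Then $(M,B)$ is always bordant to a pair in which the class is dual to an immersed submanifold. If $n<\min(3k+3,2k+11)$, the submanifold can be taken to be embedded. This is false in dimension $N_{\Or}(k)$, and in every dimension $n\ge N_{\Or}(k)+4$ because $\pi_jM\Or\ne0$ for $j\ge4$.

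We have not determined the analogue of $N_H(k)$ for spin or pin structures. That would require comparing $M\Or(k)$ and $K_k$ in connective real $K$-theory beyond the stable range. Our methods also do not cover non-invertible defects, whose statistics is not described by a bordism character.

\end{document}
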